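\documentclass[fontsize=12pt,a4paper,headings=normal,twoside=false,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Naut}{N_{\mathrm{aut}}}
\newcommand{\ua}{\underline{a}}
\DeclareMathOperator{\rd}{rd}
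\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\LARGE Global Hopf bifurcation from fast feedback cycles:\\ a short proof by phase rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A single dominant feedback cycle can make a whole network oscillate.
Fiedler has proved this, in the strong sense of global Hopf bifurcation, under explicit conditions on the length, the sign, and the self-loops of the cycle.
We give a short proof of his theorem in full generality.
The unstable dimension of the cycle is obtained by rounding one sum of angles.
This elementary formula replaces the zero number theory of monotone cyclic feedback systems, as well as the tracking of eigenvalues through the imaginary axis.
One compactness argument takes care of the slow part of the network.

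\medskip\noindent
As in the original proof, the last step is the general center index theorem of 1985.
No other result is quoted.
\end{abstract}

\tableofcontents

\section{Feedback cycles and oscillations}\label{sec:intro}

Many chemical and biological oscillators are built around a loop in which each species drives the next.
Usually the loop is embedded in a large network whose rates are poorly known.
It is therefore useful to have oscillation criteria which only involve the loop.

Fiedler \cite{Fie19} has found such a criterion for cycles which dominate the linearization at a steady state.
The feedback may have either sign, any number of species may be autocatalytic, and the nonlinear terms are arbitrary.
His conclusion is a global continuum of periodic orbits, as the strength $a$ of the self-loops varies.

The link between spectra and periodic orbits is much older.
Global Hopf bifurcation originates with Alexander and Yorke \cite{AY78}.
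The center index is due to Mallet-Paret and Yorke \cite{MPY82}, and its extension beyond generic vector fields, by virtual periods, was developed in \cite{AllY84,Fie85}.
This general theory makes no reference to cycles or networks.
It asks for a net change of the unstable dimension along a branch of nondegenerate steady states.
The work in \cite{Fie19} consists in establishing that change for fast cycles, and this is what we simplify.

The original argument starts from the spectral theorem of Mallet-Paret and Smith \cite{MPS90}, which orders the eigenvalues of a cycle in pairs, by the zero numbers of their eigenvectors.
Three further propositions then locate the zero eigenvalue within that order, differentiate eigenvalues at $a=0$ and $a=1$, count roots of unity, and show that two real eigenvalues block all crossings for $a>1$.
The hypotheses are checked case by case.
Finally, a two-scale expansion of the spectrum passes from the cycle to the network.

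We do not follow the eigenvalues of the cycle at all.
There is at most one frequency $\omega_a\ge0$ at which the loop has gain one.
Let $\pi\varphi(a)$ be the phase lag of the loop at that frequency, for $0\le a\le 1$.
Then
\begin{quote}
\emph{the unstable dimension is the odd integer nearest to $\varphi(a)$, for positive feedback, and the even integer nearest to $\varphi(a)$, for negative feedback.}
\end{quote}
The phase $\varphi$ runs from half the length of the cycle to the number of its autocatalytic species.
The case distinctions of \cite{Fie19} all express that the two ends are rounded to different integers.

Gain and phase are classical tools, of course.
Our count is an instance of the Nyquist argument \cite{Nyq32}; for root counting along the imaginary axis see also \cite{Gan59}, chapter~XV.
The closest precursor is the secant criterion for the stability of negative feedback loops without autocatalysis \cite{TO78,Thr91}.
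See \cite{THH12,Pat23} for extensions, and \cite{Gib15} for a root locus view of cycles.
Here we need the full unstable dimension, for self-loops of both signs.
In a different direction, \cite{Vas24,BSV25} combine changes of inertia with \cite{Fie85} to find periodic orbits in more general networks with analytic kinetics.
Those criteria do not supply the count for cycles, and we are not aware of any earlier alternative to the proof in \cite{Fie19}.

Section \ref{sec:main} states the result, theorem \ref{thm:main}.
Section \ref{sec:hopf} explains its conclusion and quotes the index theorem.
The entire proof is contained in sections \ref{sec:cycle} and \ref{sec:proof}.
Section \ref{sec:ex} illustrates the phase in two examples.

\section{Main result}\label{sec:main}

We consider networks $\dot x=f(\eps,a,x)$ on $\R^M$, with parameters $\eps,a>0$.
For each $\eps$, let $f$ and $f_x$ be continuous in $(a,x)$.
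We assume a steady state $x^*$ which is independent of the parameters, with Jacobian
\begin{equation}\label{eq:jac}
f_x(\eps,a,x^*)=\cA(\eps,a)=
\begin{pmatrix}\bA(a)+\eps\bA'&\eps\bB\\ \eps\bC&\eps\bD\end{pmatrix}.
\end{equation}
The blocks $\bA',\bB,\bC,\bD$ do not depend on $a$ and are bounded uniformly in $\eps$.
The slow block $\bD$ is \emph{hyperbolic}: it has no eigenvalues on the imaginary axis.
If $\bD$ varies with $\eps$, this is understood uniformly, i.e.\ $\bD$ stays in a compact set of hyperbolic matrices.
For $M=N$ the slow block is absent.

The fast block is a cycle of length $3\le N\le M$, in the normalization of \cite{Fie19}:
\begin{equation}\label{eq:cycle}
\bA(a)=\begin{pmatrix}
-a\alpha_1&&&\beta\\
1&-a\alpha_2&&\\
&\ddots&\ddots&\\
&&1&-a\alpha_N
\end{pmatrix},
\qquad \beta=\pm1,\qquad \prod_{m=1}^N|\alpha_m|=1.
\end{equation}
Any cycle with nonzero couplings and self-loops takes this form after scaling the variables and time.
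We use the matrices \eqref{eq:jac}, \eqref{eq:cycle} at $a=0$ as well.
Let $\Naut$ be the number of \emph{autocatalytic} entries $\alpha_m<0$, and let
\begin{equation}\label{eq:signs}
\sigma:=\sign\sum_m\alpha_m\,,\qquad \sigma_h:=\sign\sum_m1/\alpha_m
\end{equation}
be the signs of the arithmetic and the harmonic mean.

\begin{defi}\label{def:round}
A real number $s$ is \emph{critical} if it is an integer and $(-1)^s=\beta$.
For any other real $s$, the \emph{rounded value} $\rd(s)$ is the unique noncritical integer with $|\rd(s)-s|<1$.
\end{defi}

Explicitly, $\rd(s)=2\lfloor s/2\rfloor+1$ for $\beta=+1$, and $\rd(s)=2\lfloor(s+1)/2\rfloor$ for $\beta=-1$.
Note that $N/2$ is critical if, and only if, $N\equiv1-\beta\pmod 4$.
We define an integer $\nu$, and choose the parameter interval $J=(\ua,\bar a)$, as follows:
\begin{equation}\label{eq:ends}
\begin{array}{llll}
N/2\text{ noncritical:}&\ua:=0,&\nu:=\rd(N/2);&\\[2pt]
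N/2\text{ critical:}&\ua>0\text{ close to }0,&\nu:=N/2-\sigma,&\text{assuming }\sigma\neq0;\\[2pt]
\Naut\text{ noncritical:}&\bar a:=\infty;&&\\[2pt]
\Naut\text{ critical:}&\bar a<1\text{ close to }1,&&\text{assuming }\sigma_h\neq0.
\end{array}
\end{equation}
All sufficiently close choices are allowed; see also the comment after corollary \ref{cor:ends}.
The oscillation condition reads
\begin{equation}\label{eq:osc}
\Naut-\nu=\sigma_h\neq0\qquad\text{or}\qquad|\Naut-\nu|>1.
\end{equation}
Inserting $\nu=2\lfloor N/4\rfloor+1$, $\ N/2-\sigma$, $\ 2\lfloor(N+2)/4\rfloor$, $\ N/2-\sigma$ gives precisely the four cases (i)--(iv) of \cite{Fie19}, section~2.
As there, we seek periodic orbits in the domain
\begin{equation}\label{eq:U}
\cU:=(J\times\R^M)\setminus\{(a,x)\mid f(\eps,a,x)=0,\ x\neq x^*\}.
\end{equation}

\begin{thm}[{\cite{Fie19}, theorem 2.2}]\label{thm:main}
Assume \eqref{eq:jac}--\eqref{eq:osc}, with $\bD$ hyperbolic.
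Then there exists $\eps_0>0$, depending on $\ua$ and $\bar a$, such that for each $0<\eps<\eps_0$ global Hopf bifurcation of nonstationary periodic solutions from $x^*$ occurs for $a\in J$.

More precisely, $\cU$ is open and contains only finitely many Hopf points.
They are nondegenerate, their center indices have nonzero sum, and at least one of them belongs to a global component.
\end{thm}

\section{Global Hopf bifurcation}\label{sec:hopf}

This section supplies the terminology of theorem \ref{thm:main}; nothing in it is new.
Consider any equation $\dot x=f(a,x)$ with scalar parameter $a$ and continuous $f,f_x$.
For a real square matrix $\mathbf{M}$, the \emph{unstable dimension} $\mu(\mathbf{M})$ is the number of eigenvalues with positive real part.
Multiplicity and simplicity of eigenvalues are always meant algebraically.

A \emph{virtual period} of a solution $x(t)$ is the minimal period of a nonconstant periodic pair $(x(t),y(t))$, where $\dot y=f_x(a,x(t))y$.
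A steady state has a virtual period exactly when its Jacobian has a nonzero imaginary eigenvalue.
It is then called a \emph{Hopf point}, and it has only finitely many virtual periods.
A Hopf point $(a_*,x^*)$ is \emph{nondegenerate} if its Jacobian is invertible.
It then lies on a unique local branch of steady states, with unstable dimensions $\mu(a)$.
If it is also isolated among the Hopf points, its \emph{center index} is
\begin{equation}\label{eq:index}
\ind(a_*,x^*):=\tfrac12(-1)^{\mu(a_*)}\big(\mu(a_*^+)-\mu(a_*^-)\big),
\end{equation}
where $\mu(a_*^\pm)$ are the one-sided limits.

\begin{defi}\label{def:global}
Let $\cU$ be an open set of pairs $(a,x)$ which contains each periodic orbit that it meets.
Let $\mathcal P\subseteq\cU$ consist of the Hopf points and the points on nonstationary periodic orbits.
A connected component of $\mathcal P$ is \emph{local} if its closure is a compact subset of $\cU$ and its virtual periods are bounded.
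Otherwise it is \emph{global}.
\end{defi}

A single Hopf point would be a local component.
If Hopf points are isolated, each Hopf point in a global component is therefore a limit of nonstationary periodic points of that component.

\begin{thm}[\cite{MPY82,Fie85}]\label{thm:index}
Suppose all Hopf points in $\cU$ are nondegenerate and isolated.
Then each local component contains finitely many Hopf points, and their center indices add up to zero.
\end{thm}

See also the exposition in \cite{Fie88}.
We use this theorem in the same form in which \cite{Fie19} imports it from that earlier literature.
It is not reproved there, or here.

\section{Linear feedback cycles}\label{sec:cycle}

Proposition \ref{prop:round} establishes the rounding rule, and corollary \ref{cor:ends} evaluates it at the two ends.
The characteristic polynomial of $\bA(a)$, for $a\ge0$, is
\begin{equation}\label{eq:char}
p(\lambda)=g(\lambda)-\beta,\qquad g(\lambda):=\prod_m(\lambda+a\alpha_m).
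\end{equation}
Along the imaginary axis,
\begin{equation}\label{eq:gain}
|g(\ii\omega)|^2=\prod_m(\omega^2+a^2\alpha_m^2)
\end{equation}
equals $a^{2N}$ at $\omega=0$, has positive derivative for $\omega>0$, and tends to infinity.
For $0\le a\le1$ there is hence a unique $\omega_a\ge0$ with $|g(\ii\omega_a)|=1$.
We define the \emph{phase}
\begin{equation}\label{eq:phase}
\varphi(a):=\frac1\pi\sum_m\arg(a\alpha_m+\ii\omega_a),\qquad\text{with }\arg\in[0,\pi].
\end{equation}
Since $\omega_0=1$ and $\omega_1=0$, we have
\begin{equation}\label{eq:phase01}
\varphi(0)=N/2,\qquad\varphi(1)=\Naut\,.
\end{equation}

\begin{prop}\label{prop:round}
Nonzero imaginary eigenvalues of $\bA(a)$ are simple.
For $a>1$, the matrix $\bA(a)$ is hyperbolic.
For $0\le a\le1$ it is hyperbolic if, and only if, $\varphi(a)$ is noncritical, and then
\begin{equation}\label{eq:round}
\mu(\bA(a))=\rd(\varphi(a)).
\end{equation}
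\end{prop}

\begin{proof}[\textbf{Proof.}]
The nonzero derivative of \eqref{eq:gain} gives $p'(\ii\omega)=g'(\ii\omega)\neq0$ for $\omega\neq0$, and hence simplicity.
An eigenvalue $\ii\omega$ with $\omega\ge0$ requires $|g(\ii\omega)|=1$, i.e.\ $a\le1$ and $\omega=\omega_a$.
Since $p(\ii\omega_a)=e^{\ii\pi\varphi(a)}-\beta$, both claims on hyperbolicity follow.

To prove \eqref{eq:round}, write $\mu:=\mu(\bA(a))$ and factor $p(\ii\omega)=\prod_j(\ii\omega-\lambda_j)$.
Take the argument of a factor in $(-\pi/2,\pi/2)$ if $\lambda_j$ is stable, and in $(\pi/2,3\pi/2)$ if it is unstable.
Their sum $\theta(\omega)$ is a continuous argument of $p(\ii\omega)$, with $\theta(+\infty)=N\pi/2$.
Because nonreal roots come in conjugate pairs, $\theta(0)=\pi\mu$.

Any nonzero number $1-z$ with $|z|\le1$ has positive real part.
This applies to
\begin{equation}\label{eq:halves}
\begin{aligned}
-\beta\,p(\ii\omega)&=1-\beta\, g(\ii\omega)&&\text{for }0\le\omega\le\omega_a\,,\\
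p(\ii\omega)/g(\ii\omega)&=1-\beta/g(\ii\omega)&&\text{for }\omega\ge\omega_a\,.
\end{aligned}
\end{equation}
The first line shows $(-1)^\mu=\sign p(0)=-\beta$, so $\mu$ is noncritical.
The two lines have the continuous arguments $\theta(\omega)-\pi\mu$ and $\theta(\omega)-\sum_m\arg(a\alpha_m+\ii\omega)$.
These vanish at $\omega=0$ and at $\omega=+\infty$, respectively, and therefore stay in $(-\pi/2,\pi/2)$.
Subtracting them at $\omega=\omega_a$ gives $|\mu-\varphi(a)|<1$, which is \eqref{eq:round}.
\end{proof}

\begin{cor}\label{cor:ends}
Assume \eqref{eq:ends}, \eqref{eq:osc}, and let $\hat a:=\min\{\bar a,1\}$.
Then $\bA(\ua)$ and $\bA(\hat a)$ are hyperbolic, with different unstable dimensions.
\end{cor}

\begin{proof}[\textbf{Proof.}]
For $0<a<1$, the ratio $t:=\omega_a/a$ solves $\prod_m(t^2+\alpha_m^2)=a^{-2N}$.
It thus decreases from $\infty$ to $0$.
Expansion of $\pi\varphi=\sum_m\arg(\alpha_m+\ii t)$ yields
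\begin{equation}\label{eq:ties}
\begin{aligned}
\pi\varphi&=\pi N/2-t^{-1}\textstyle\sum_m\alpha_m+O(t^{-3})&&\text{for }a\searrow0,\\
\pi\varphi&=\pi\Naut+t\textstyle\sum_m1/\alpha_m+O(t^3)&&\text{for }a\nearrow1.
\end{aligned}
\end{equation}
We apply proposition \ref{prop:round}, using \eqref{eq:phase01} at a noncritical end and \eqref{eq:ties} at a critical end.
Both matrices are hyperbolic, $\mu(\bA(\ua))=\nu$, and $\mu(\bA(\hat a))$ equals $\Naut$ or $\Naut+\sigma_h$.
By \eqref{eq:osc}, neither of these numbers equals $\nu$.
\end{proof}

Unstable dimensions are constant on intervals of hyperbolicity.
The cut-offs $\ua>0$ and $\bar a<1$ in \eqref{eq:ends} are therefore close enough as soon as $\bA(a)$ is hyperbolic on $(0,\ua]$ and on $[\bar a,1)$, respectively.
These are the choices made in \cite{Fie19}.

\section{Main result: proof}\label{sec:proof}

We first transfer the results of section \ref{sec:cycle} to the full Jacobian, and then add up the center indices.
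By proposition \ref{prop:round} and corollary \ref{cor:ends}, the cycle $\bA(a)$ is hyperbolic on the closed set
\begin{equation}\label{eq:H}
H:=(\clos J)\setminus(\ua,\hat a).
\end{equation}
It is invertible on all of $\clos J$, because $p(0)=(-1)^{\Naut}a^N-\beta$ only vanishes when $a=1$ and $\Naut$ is critical.

\begin{lem}\label{lem:slow}
The following holds for all sufficiently small $\eps>0$.
\begin{enumerate}[label=(\roman*)]
\item For all $a\in H$, the Jacobian $\cA(\eps,a)$ is hyperbolic, with unstable dimension $\mu(\bA(a))+\mu(\bD)$.
\item For all $a\in\clos J$, its eigenvalues on the imaginary axis are nonzero and simple.
\end{enumerate}
\end{lem}

\begin{proof}[\textbf{Proof.}]
Let $\cA_s$ arise from \eqref{eq:jac} by multiplying $\bA'$ and $\bB$ with $s\in[0,1]$.
Consider any sequence of eigenvalues $\ii\omega_n\in\ii\R$ of $\cA_{s_n}(\eps_n,a_n)$, where $\eps_n\searrow0$ and $a_n\in\clos J$.
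Their eigenvectors $(u_n,v_n)$ satisfy
\begin{equation}\label{eq:eig}
v_n=(\ii\omega_n/\eps_n-\bD)^{-1}\bC u_n\,,\qquad
(\ii\omega_n-\bA(a_n))u_n=s_n\eps_n(\bA'u_n+\bB v_n).
\end{equation}
In particular $u_n\neq0$, and we normalize $|u_n|=1$.
By hyperbolicity, the resolvent of $\bD$ is uniformly bounded on the imaginary axis.
So $v_n$ is bounded, and $(\ii\omega_n-\bA(a_n))u_n\to0$.
This forces $(a_n,\omega_n)$ to be bounded, since the off-diagonal entries of $\ii\omega-\bA(a)$ are constant, while all diagonal entries $\ii\omega+a\alpha_m$ tend to infinity with $(a,\omega)$.
Along a subsequence, therefore, $(a_n,\omega_n,u_n)\to(a,\omega,u)$, and $\ii\omega$ is an eigenvalue of $\bA(a)$.

This is impossible if all $a_n$ lie in $H$.
For small $\eps$, all $\cA_s(\eps,a)$ with $a\in H$ are hence hyperbolic, and their unstable dimension does not depend on $s$.
Since $\cA_0$ is block triangular, (i) follows.

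In general, $\ii\omega$ is nonzero, and is simple by proposition \ref{prop:round}.
It is thus also a simple eigenvalue of $\lim\cA_{s_n}(\eps_n,a_n)=\diag(\bA(a),0)$.
By continuity of polynomial roots, $\ii\omega_n$ is eventually nonzero and simple along the subsequence.
So there is no sequence of counterexamples to (ii).
\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{thm:main}.}]
Fix $\eps$ as in lemma \ref{lem:slow}, and abbreviate $\cA(a):=\cA(\eps,a)$.
By (ii), $\cA(a)$ is invertible on $\clos J$.
By the implicit function theorem, other steady states do not accumulate at $J\times\{x^*\}$.
Hence $\cU$ is open, and it clearly contains each periodic orbit that it meets.
Its Hopf points are nondegenerate.
By (i), their parameters $a$ form a compact subset $Z$ of $(\ua,\hat a)$.

Suppose $Z$ is infinite, and let $a_*$ be its smallest accumulation point.
The imaginary eigenvalues of $\cA(a_*)$ are simple, and $\cA(a)$ is affine in $a$.
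These eigenvalues therefore continue analytically to nearby $a$, while all others stay off the axis.
One of them has a real part whose zeros accumulate at $a_*$, and which thus vanishes identically.
But then $Z$ contains a neighborhood of $a_*$, contrary to minimality.
So $Z$ is finite.

The sign $(-1)^{\mu(\cA(a))}=\sign\det(-\cA(a))$ is constant on $\clos J$.
The sum of the center indices \eqref{eq:index} therefore telescopes.
By (i) and corollary \ref{cor:ends},
\begin{equation}\label{eq:sum}
\pm2\sum_{a\in Z}\ind(a,x^*)=\mu(\cA(\hat a))-\mu(\cA(\ua))=\mu(\bA(\hat a))-\mu(\bA(\ua))\neq0.
\end{equation}
If every Hopf point belonged to a local component, this sum would vanish by theorem \ref{thm:index}.
Hence one of them belongs to a global component.
\end{proof}

We add two comments, neither of which is needed for the proof.
First, \cite{Fie19} attributes the finiteness of $Z$ to analyticity in $a$.
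Simplicity matters as well, which is why we have spelled out that step.
For example, the planar cycle with $p(\lambda)=\lambda^2-a^2+1$ is hyperbolic for $a>1$, but has imaginary eigenvalues for all $0\le a<1$.

Second, hyperbolicity of an $\eps$-dependent block $\bD$ has to be uniform for \eqref{eq:sum} to hold, here as in \cite{Fie19}.
Take $N=3$, $M=5$, $\beta=-1$, all $\alpha_m=1$, $\bA'=0$, and $\bD=\eps\,\mathrm{id}$.
Let $\zeta:=e^{\ii\pi/3}$.
For suitable constant $\bB,\bC$, the Jacobian is similar to
\begin{equation}
(-1-a)\oplus\begin{pmatrix}\zeta-a&4\eps\\ \eps&\eps^2\end{pmatrix}
\qquad\text{on }\R\oplus\mathbb{C}^2.
\end{equation}
The small eigenvalue $\eps^2(1-4/(\zeta-a))+O(\eps^4)$ is stable at $a=0$ and unstable for large $a$.
The real unstable dimension is then $2$ at both ends.

\section{Two examples}\label{sec:ex}

The phase does more than detect a net crossing: it locates all Hopf points of the cycle.
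We illustrate this for the two types of cycles which produce the oscillations in the applications of \cite{Fie19}.

\subsection{Cycles without autocatalysis}

Let all $\alpha_m$ be positive, as in the Lotka-Volterra, citric acid, and circadian examples.
Each $\arg(\alpha_m+\ii t)$ then increases with $t$, so $\varphi(a)$ decreases strictly from $N/2$ to $0$.
For $a>0$, the cycle has exactly one Hopf point for each critical integer $0<k<N/2$.
The smallest candidates are $k=1$ for negative feedback and $k=2$ for positive feedback.
This explains the minimal lengths $N=3$ and $N=5$ found in \cite{Fie19}.
If all $\alpha_m=1$, the Hopf points are $a=\cos(k\pi/N)$.
For $k=1$ this is the threshold of the secant criterion.

\subsection{Oregonators}

The Oregonator \cite{FN74} also admits a fast cycle with $N=3$, $\beta=-1$, and $\alpha_1<0<\alpha_2,\alpha_3$.
The phase runs from $3/2$ to the critical value $1$.
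If it arrives from below, it must have crossed $1$ before.
By \eqref{eq:ties} this happens for $\sigma_h=-1$, i.e.\ for
\begin{equation}
|\alpha_1|<(1/\alpha_2+1/\alpha_3)^{-1}.
\end{equation}
This is condition \eqref{eq:osc} with $\nu=2$, and is the bound on autocatalysis obtained in \cite{Fie19}.

\end{document}
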